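\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\title[Separation dichotomy by a minimum principle]
{A minimum principle proof of the separation dichotomy for a nonlinear convolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomez, Prado and Trofimchuk proved that, at each end of the real line, a bounded non-negative solution of a monostable convolution equation either tends to zero or stays away from zero. We obtain this dichotomy, under the same hypotheses, by evaluating the equation at one minimum point. The argument uses neither characteristic roots nor solutions of the linearized equation. The inequality behind it also excludes pulses and gives short proofs of uniform persistence and of the existence of semi-wavefronts. The existence proof needs no lower solution and covers the critical case.
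\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the convolution equation
\begin{equation}\label{eq}
\phi(t)=\A\phi(t):=\int_X d\mu(\tau)\int_\R K(s,\tau)\,g(\phi(t-s),\tau)\,ds,\qquad t\in\R,
\end{equation}
proposed in \cite{AGT} as a common form of the profile equations for monostable traveling waves. The measure space $(X,\mu)$ is finite, and the kernel $K\ge0$ belongs to $L^1(\R\times X)$, with $\int_\R K(s,\tau)ds>0$ for each $\tau$. The function $g:\R_+\times X\to\R_+$ is measurable. Each $g(\cdot,\tau)$ is continuous, vanishes at $0$, and has a finite derivative $g'(0,\tau)>0$. All solutions are understood to be non-negative. We write $d\nu=K(s,\tau)\,ds\,d\mu(\tau)$ and
\[
\chi(z):=1-\int_{\R\times X} g'(0,\tau)e^{-zs}\,d\nu\ \in[-\infty,1].
\]

Gomez, Prado and Trofimchuk \cite{GPT} studied \eqref{eq} under the following two conditions.
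\begin{description}
\item[(C)] For every $M>0$, some $\nu$-integrable function $C_M(\tau)$ satisfies $g(u,\tau)\le C_M(\tau)u$ for $0\le u\le M$.
\item[(P)] Every bounded solution of \eqref{eq} is either everywhere positive or identically zero.
\end{description}
Their main theorem \cite[Theorem 1.2]{GPT} reads as follows.

\begin{theorem}\label{T1}
Let {\bf(C)}, {\bf(P)} hold and $\chi(0)<0$. If $\phi$ is a bounded solution of \eqref{eq} and $\omega\in\{-\infty,+\infty\}$, then either $\liminf_{t\to\omega}\phi(t)>0$ or $\phi(\omega)=0$.
\end{theorem}

\begin{corollary}\label{pulse}
Under the same hypotheses, every positive bounded solution has a positive lower limit at one end of $\R$ at least. In particular, there are no pulses.
\end{corollary}

The proof in \cite{GPT} starts from \cite[Theorem 2]{AGT}, which produces a real zero of $\chi$ from a decaying solution. It distinguishes cases by the sign of the zeros, passes through three successive limits to a solution of the linearized equation, and finally proves that no such solution exists. The later paper \cite{AG} applies the theorem without reproving it. For nonlocal diffusion systems, a related dichotomy was recently derived from a Harnack inequality \cite{CW}.

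Our proof rests on one observation. Where $\phi$ is small, $\phi(t)$ exceeds a weighted average of its nearby values by a fixed factor $\rho>1$. Hence $\phi$ cannot have a wide and deep valley, whereas an oscillation between zero and a positive level would create one. Testing an equation at a minimum point, with or without a small linear tilt, is of course a classical device. For comparable statements about differential profile equations of KPP type, see \cite[Lemmas 3.7, 3.9]{BNPR} and \cite[Section 6]{Gi}. The point here is that for \eqref{eq} this device replaces all the steps just listed.

The same observation shortens the proofs of the other two theorems in \cite[Section 1]{GPT}. They require one more hypothesis.
\begin{description}
\item[(N)] There is $\tau_0\in X$ with $\mu(\{\tau_0\})=1$ such that $g(v,\tau_0)>0$ for $v>0$, and $g(\cdot,\tau)$ is non-decreasing for $\tau\ne\tau_0$. Put
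\[
w_0:=\int_\R K(s,\tau_0)ds,\qquad \tilde g(v):=\int_{\{\tau\ne\tau_0\}}g(v,\tau)\,d\nu,\qquad \Theta(v):=v-\tilde g(v).
\]
For some $\zeta_2>0$, the function $\Theta$ is strictly increasing on $[0,\zeta_2]$ and
\[
\epsilon_0:=\Theta(\zeta_2)-w_0\sup_{v\ge0} g(v,\tau_0)>0.
\]
\end{description}
By dominated convergence, $\Theta$ is continuous on $[0,\zeta_2]$. Inverting it on this interval, we get a continuous map $G(v):=\Theta^{-1}(w_0g(v,\tau_0))$, with $0<G(v)<\zeta_2$ for $v>0$. From now on, $\zeta_1\in(0,\zeta_2)$ is any number such that
\begin{equation}\label{Z}
G(v)>\min\{v,\zeta_1\},\qquad 0<v\le\zeta_2 .
\end{equation}
Such numbers exist when $\chi(0)<0$ (Section \ref{S31}), and every $\zeta_1$ allowed by \cite[Lemma 1.3]{GPT} is one of them.

\begin{theorem}\label{T2}
Let {\bf(C)}, {\bf(N)} hold and $\chi(0)<0$. If a positive solution $\phi\le\zeta_2$ of \eqref{eq} has $\inf\phi\le\zeta_1$, then $\phi(\omega)=0$ and $\liminf_{t\to-\omega}\phi(t)>\zeta_1$ for some $\omega\in\{-\infty,+\infty\}$.
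\end{theorem}

The bound $\phi\le\zeta_2$ is not written in \cite[Theorem 1.4]{GPT}, but it is used there when $\Theta$ is inverted at $\sup\phi$. If $\Theta$ increases on all of $\R_+$, the bound holds for every bounded solution, because $\Theta(\sup\phi)\le w_0\sup g(\cdot,\tau_0)<\Theta(\zeta_2)$. In general the statement is false without it, as the Appendix shows.

\begin{theorem}\label{T3}
Let {\bf(N)} hold, $\chi(0)<0$, and $g(u,\tau)\le g'(0,\tau)u$ for all $u\ge0$, $\tau\in X$. If $\chi(\lambda)\ge0$ for some $\lambda>0$, then \eqref{eq} has a positive solution $\phi\le\zeta_2$ with
\[
\phi(-\infty)=0,\qquad \liminf_{t\to+\infty}\phi(t)>\zeta_1 .
\]
If, in addition, the iterates $G^n(v)$ converge to the same $\kappa>0$ for all $v\in(0,\zeta_2]$, then $\phi(+\infty)=\kappa$. If $\chi(\lambda)\ge0$ for some $\lambda<0$, the same conclusions hold with the two ends exchanged.
\end{theorem}

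This contains \cite[Theorem 1.5]{GPT}, where $G'(0)$ must be finite and $\chi$ must change sign. The proof there builds a lower solution for nonlinearities that are linear near $0$, and then approximates $g$ by them. We instead add a small constant source, translate, and let the source tend to zero. For monotone operators, waves are obtained from a vanishing source in \cite{W,LWL}, and from an upper solution alone in \cite{Y}. We combine these ideas with Schauder's theorem.

\begin{remark}
Under further assumptions, the authors of \cite{GPT} quote \cite{AGT} to add an exponential rate to the relation $\phi(\omega)=0$. That rate and the link with the zeros of $\chi$ are not part of the theorems above, and we neither use nor reprove them.
\end{remark}

Section \ref{S2} contains the whole proof of Theorem \ref{T1} and Corollary \ref{pulse}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S3} and \ref{S4}. No result of the cited papers is used in the proofs. We often apply the reflection $\phi(t)\mapsto\phi(-t)$, $K(s,\tau)\mapsto K(-s,\tau)$, which preserves {\bf(C)}, {\bf(P)}, {\bf(N)} and turns $\chi(z)$ into $\chi(-z)$.

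\section{The proof of the dichotomy (Theorem \ref{T1})}\label{S2}

1. \emph{Compactness.} This routine step is the same as in \cite{GPT}. If $\phi$ is measurable and $0\le\phi\le M$, then $\A\phi\le M\int C_M\,d\nu$ and
\[
|\A\phi(t+h)-\A\phi(t)|\le M\int_X\int_\R C_M(\tau)\,|K(s+h,\tau)-K(s,\tau)|\,ds\,d\mu(\tau).
\]
The right side tends to $0$ with $h$, by continuity of translation in $L^1$. By the Arzel\`a--Ascoli theorem, the functions $\A\phi$, $0\le\phi\le M$, form a relatively compact set for locally uniform convergence. By dominated convergence, $\A$ is continuous on $\{0\le\phi\le M\}$ for this convergence. In particular, a bounded solution is continuous, and any sequence of its translates has a subsequence converging locally uniformly to a bounded solution.

\medskip
2. \emph{The basic inequality.} For $\delta,N>0$, put
\[
k(s):=\int_X K(s,\tau)\inf_{0<u\le\delta}\frac{g(u,\tau)}{u}\,d\mu(\tau),\qquad \rho:=\int_{-N}^Nk(s)\,ds .
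\]
By monotone convergence, $\rho\to1-\chi(0)>1$ as $\delta\downarrow0$ and $N\uparrow\infty$. Fix $\delta,N$ with $\rho>1$. By the definition of $k$, every measurable $\phi\ge0$ satisfies
\begin{equation}\label{key}
\A\phi(t)\ge\int_{-N}^Nk(s)\phi(t-s)\,ds\qquad\text{if }\phi\le\delta\text{ on }[t-N,t+N].
\end{equation}

\medskip
3. \emph{The minimum point.} By reflection, take $\omega=+\infty$. Suppose that
\[
0=\liminf_{t\to+\infty}\phi(t)<\limsup_{t\to+\infty}\phi(t).
\]
Then $\phi>0$ by {\bf(P)}. Choose $a\in(0,\delta]$ and $p_n\uparrow+\infty$ with $\phi(p_n)\ge a$, and let $t_n$ be a minimum point of $\phi$ on $[p_n,p_{n+1}]$. Along a subsequence, $\phi(t_n)\to0$ and $\phi(t_n+\cdot)$ converges locally uniformly to a bounded solution. This solution vanishes at $0$, so it is identically zero by {\bf(P)}.

Hence, for some $n$, we have $\phi<a$ on $[t_n-N,t_n+N]$. This interval contains neither $p_n$ nor $p_{n+1}$, so it lies in $[p_n,p_{n+1}]$. Now \eqref{key} gives
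\[
\phi(t_n)\ge\int_{-N}^Nk(s)\phi(t_n-s)\,ds\ge\rho\,\phi(t_n)>\phi(t_n),
\]
a contradiction. Theorem \ref{T1} is proved. \qed

\begin{proof}[Proof of Corollary \ref{pulse}]
By reflection, assume $\int_{-N}^Nsk(s)\,ds\ge0$. In view of Theorem \ref{T1}, it suffices to exclude $\phi(+\infty)=0$. In that case, choose $T$ with $\phi\le\delta$ on $[T,\infty)$, and $r>T+N$ with $\phi(r)<\min_{[T,T+N]}\phi$. For small $b>0$, the function $\phi(t)+bt$ is also smaller at $r$ than anywhere on $[T,T+N]$. It therefore attains its minimum over $[T,\infty)$ at some $t_*>T+N$. Thus $\phi(t_*-s)\ge\phi(t_*)+bs$ for $|s|\le N$, and \eqref{key} yields the contradiction
\[
\phi(t_*)\ge\rho\,\phi(t_*)+b\int_{-N}^Nsk(s)\,ds>\phi(t_*). \qedhere
\]
\end{proof}

\section{The uniform persistence property}\label{S3}

\subsection{Two consequences of (N)}\label{S31}
First we check that $\zeta_1$ exists. Put $a=\min\{\delta,\zeta_2\}$. For a constant $v\in(0,a]$, inequality \eqref{key} gives $\tilde g(v)+w_0g(v,\tau_0)>v$, that is, $G(v)>v$. So \eqref{Z} holds for every positive $\zeta_1<\min_{[a,\zeta_2]}G$.

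Next, {\bf(P)} is not a hypothesis of the existence theorem, either here or in \cite{GPT}, although the proof needs it. The following lemma supplies it.

\begin{lemma}\label{LP}
Conditions {\bf(C)} and {\bf(N)} imply {\bf(P)}.
\end{lemma}

\begin{proof}
By {\bf(N)} and $g'(0,\tau)>0$, we have $g(u,\tau)>0$ for all $u>0$ and all $\tau$. Let $\phi\le M$ be a solution whose zero set $Z$ is non-empty. Put $q(s)=\int_XC_M(\tau)K(s,\tau)d\mu(\tau)$, so that $q\in L^1(\R)$ and $\phi\le q*\phi$. Let $S$ be the support of the non-zero measure $q(s)ds$. If $t\in Z$, then \eqref{eq} gives $\phi(t-s)=0$ for $\nu$-almost all $(s,\tau)$. By continuity, $Z-S\subset Z$.

By reflection, assume that $S_+=S\cap(0,\infty)$ has positive measure. By Steinhaus' theorem (the sum of two measurable sets of positive measure contains an interval), $S_++S_+\supset(\alpha,\beta)$ for some $0<\alpha<\beta$. The intervals $(n\alpha,n\beta)$ cover a right half-line, so $Z\supset(-\infty,r]$ for some $r$.

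If $S$ contains a negative number, then $Z-S\subset Z$ gives $Z=\R$. Otherwise, choose $h>0$ with $\int_0^hq<1$. From $\phi\le q*\phi$ we get
\[
\sup_{t\le r+h}\phi(t)\le\Big(\int_0^hq(s)\,ds\Big)\sup_{t\le r+h}\phi(t).
\]
Thus $Z\supset(-\infty,r+h]$, and by iteration $Z=\R$.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}
We use the range estimate of \cite[Lemma 3.2 and Remark 2]{GPT}, whose proof we include.

\begin{lemma}\label{LG}
Let $\phi\le\zeta_2$ be a solution. Let $m\le M$ be its infimum and supremum, or its lower and upper limits at one end of $\R$. Then $[m,M]\subset G([m,M])$, and either $m=0$ or $m>\zeta_1$.
\end{lemma}

\begin{proof}
Choose $t_n$ with $\phi(t_n)\to m$, tending to the given end in the second case. For each $s$, all limit points of $\phi(t_n-s)$ lie in $[m,M]$. By Fatou's lemma,
\[
m\ge\tilde g(m)+w_0\min_{[m,M]}g(\cdot,\tau_0),\qquad\text{that is,}\qquad m\ge\min_{[m,M]}G .
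\]
In the same way, the reverse Fatou lemma (with majorant $\zeta_2C_{\zeta_2}$) gives $M\le\max_{[m,M]}G$. The inclusion follows by continuity of $G$. Finally, if $0<m\le\zeta_1$, then \eqref{Z} gives $G>m$ on $[m,M]$, which is impossible.
\end{proof}

Now let $\phi$ be as in Theorem \ref{T2}. Lemma \ref{LG} gives $\inf\phi=0$. Since $\phi$ is positive and continuous, $\liminf_{t\to\omega}\phi(t)=0$ at some end $\omega$. By Lemma \ref{LP} and Theorem \ref{T1}, $\phi(\omega)=0$. By Corollary \ref{pulse}, the lower limit at $-\omega$ is positive, and by Lemma \ref{LG} it exceeds $\zeta_1$. \qed

\section{The proof of the existence theorem (Theorem \ref{T3})}\label{S4}

By reflection, take $\lambda>0$. Since $\tilde g(v)\le v$ on $[0,\zeta_2]$, Fatou's lemma gives $\int_{\{\tau\ne\tau_0\}}g'(0,\tau)\,d\nu\le1$. So {\bf(C)} holds with $C_M=g'(0,\cdot)$, and {\bf(P)} holds by Lemma \ref{LP}.

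\medskip
1. \emph{Adding a source.} Let $\mathfrak K$ be the set of continuous $\phi$ with $0\le\phi(t)\le\min\{e^{\lambda t},\zeta_2\}$. It is closed and convex in the Banach space of continuous functions with finite norm $\sup_t|\phi(t)|/(1+|t|)$. On $\mathfrak K$, this norm induces locally uniform convergence. For $\phi\in\mathfrak K$,
\[
\A\phi(t)\le(1-\chi(\lambda))e^{\lambda t}\le e^{\lambda t},\qquad
\A\phi(t)\le\tilde g(\zeta_2)+w_0\sup g(\cdot,\tau_0)=\zeta_2-\epsilon_0 .
\]
Hence, for $0<\epsilon\le\epsilon_0$, the map $\phi\mapsto\min\{e^{\lambda t},\A\phi+\epsilon\}$ sends $\mathfrak K$ into itself. It is continuous and has relatively compact range, by step 1 of Section \ref{S2}. Schauder's theorem provides a fixed point $\phi_\epsilon$, which satisfies
\begin{equation}\label{app}
\A\phi_\epsilon\le\phi_\epsilon\le\A\phi_\epsilon+\epsilon,\qquad \min\{e^{\lambda t},\epsilon\}\le\phi_\epsilon(t)\le e^{\lambda t}.
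\end{equation}

\medskip
2. \emph{Removing the source.} Put $\eta=\min\{\delta,\zeta_1\}$. If $\phi_\epsilon<\eta$ everywhere, then by \eqref{key} and \eqref{app} the number $m=\liminf_{t\to+\infty}\phi_\epsilon(t)\in[\epsilon,\eta]$ satisfies $m\ge\rho m$, which is impossible. Since $\phi_\epsilon(-\infty)=0$, there is therefore a first point $t_\epsilon$ at which $\phi_\epsilon=\eta$.

Put $\psi_\epsilon=\phi_\epsilon(t_\epsilon+\cdot)$. Along some sequence $\epsilon\to0$, the functions $\A\psi_\epsilon$ converge locally uniformly to a function $\phi$. By \eqref{app}, so do the $\psi_\epsilon$. Hence
\[
\phi=\A\phi,\qquad 0\le\phi\le\zeta_2,\qquad \phi(0)=\eta,\qquad \phi\le\zeta_1\ \text{ on }(-\infty,0].
\]
By {\bf(P)}, $\phi$ is positive, so Theorem \ref{T2} applies. The last inequality excludes $\omega=+\infty$. Thus $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>\zeta_1$.

\medskip
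3. \emph{Convergence to $\kappa$.} This is a standard argument for interval maps, in the spirit of \cite{Co}. If all orbits in $(0,\zeta_2]$ tend to $\kappa$, then $\kappa$ is the only fixed point of $G$ and of $G^2$ there. Both maps exceed the identity on $(0,\zeta_1]$, by \eqref{Z}, and are below it at $\zeta_2$. So $G(v)-v$ and $G^2(v)-v$ have the sign of $\kappa-v$ on $(0,\zeta_2]$.

Let $0<m\le M$ be the lower and upper limits of $\phi$ at $+\infty$. By Lemma \ref{LG}, there are $a,b\in[m,M]$ with $G(a)=m\le a$ and $G(b)=M\ge b$. Hence $b\le\kappa\le a$. Since $G(\kappa)\le a\le G(b)$, some $c\in[b,\kappa]$ has $G(c)=a$. Then $G^2(c)=m\le c$, which forces $c=\kappa$ and $m=\kappa$. Consequently $b=\kappa$ and $M=G(b)=\kappa$. \qed

\begin{remark}
The proofs use $g'(0,\tau)$ as a lower bound only in \eqref{key} and for the positivity of $g$ near $0$, where $\liminf_{u\downarrow0}g(u,\tau)/u$ serves equally well. As an upper bound, it can be replaced in Theorem \ref{T3} by any $\nu$-integrable $l(\tau)$ with $g(u,\tau)\le l(\tau)u$ and $\int l(\tau)e^{-\lambda s}d\nu\le1$. Compare \cite[Remark 1]{GPT}.
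\end{remark}

\section{Appendix}

The following example, which is not needed for the proofs above, shows that the bound $\phi\le\zeta_2$ cannot be dropped from Theorem \ref{T2}. Let $X=\{\tau_0,\tau_1\}$ with counting measure, and let $\langle\cdot\rangle$ denote the mean over $[-\pi,\pi]$. Put
\[
g(v,\tau_0)=\min\{2v,1,2/v\},\qquad \phi(t)=\tfrac14+B(1+\cos t).
\]
Fix $B>1$ so large that $c_0:=\langle g(\phi,\tau_0)\rangle<1/4$, and let $M=\max\phi>2$. For an integer $n\ge2$, set $g(v,\tau_1)=v/n+(v/M)^n$ and $f=g(\phi,\tau_1)$. Let both kernels vanish outside $[-\pi,\pi]$, and on this interval put
\[
K(s,\tau_0)=\frac1{2\pi},\quad K(s,\tau_1)=\frac{\alpha+\beta\cos s}{2\pi},\quad
\alpha=\frac{B+\frac14-c_0}{\langle f\rangle},\quad \beta=\frac{B}{\langle f\cos\rangle}.
\]
Since $f$ is even and $2\pi$-periodic, $\A\phi(t)=c_0+\alpha\langle f\rangle+\beta\langle f\cos\rangle\cos t=\phi(t)$.

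Now let $n\to\infty$. We have $f\ge3/4$ for $|t|\le n^{-1/2}$, while $f=O(1/n)$ on $[-\pi,\pi]$ outside any fixed neighborhood of $0$. Therefore $\alpha=O(\sqrt n)$ and $\langle f\cos\rangle/\langle f\rangle\to1$, so that $\beta/\alpha\to B/(B+\frac14-c_0)<1$. For large $n$, it follows that $K\ge0$ and that $\tilde g=\alpha g(\cdot,\tau_1)$ has derivative less than $1/2$ on $[0,2]$.

Thus {\bf(N)} holds with $\zeta_2=2$. Condition {\bf(C)} is clear, {\bf(P)} follows from Lemma \ref{LP}, and $\chi(0)<-1$. Moreover, $G\ge g(\cdot,\tau_0)$ and $G$ is constant on $[1/2,2]$, so $\zeta_1=1/2$ is admissible both in \eqref{Z} and in \cite[Lemma 1.3]{GPT}. Yet $\phi$ is a positive periodic solution with $\inf\phi=1/4<\zeta_1$.

\end{document}
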